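\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmF}{Theorem F}
\newtheorem*{thmG}{Theorem G}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CL}{\mathcal{L}^s}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\norm}[1]{\|#1\|_{\mathcal{L}^s}}

\begin{document}

\begin{center}
{\bf\Large Initial trace for fractional diffusion with absorption:\\[2mm]
short proofs of two theorems of Chen and V\'eron}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Chen and V\'eron on the existence of an initial trace for nonnegative solutions of
$$\partial_tu+\Ds u+f(t,x,u)=0\quad\text{in }(0,\infty)\times\R^N,\qquad 0<s<1.$$
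It rests on the fact that every nonnegative test function satisfies $\Ds\zeta\le\lambda\zeta$ for some $\lambda$. A strict form of this inequality and one explicit subsolution then give their main result for $f=t^\beta u^p$: a singular point, or a singular plane, forces the solution to be flat in the corresponding range of $p$, endpoint included. Neither eigenfunctions nor solutions with measure data are needed. The argument also removes an integrability hypothesis and applies to singular submanifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the behaviour as $t\to0$ of nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu+\Ds u+f(t,x,u)=0\quad\text{in }Q_\infty=(0,\infty)\times\R^N .
\end{equation}
Here $N\ge1$, $0<s<1$, $f$ is a Carath\'eodory function with $f(t,x,r)\ge0$ for $r\ge0$, and
$$\Ds v(x)=a_{N,s}\,\mathrm{p.v.}\!\int\frac{v(x)-v(y)}{|x-y|^{N+2s}}\,dy ,\qquad a_{N,s}>0 .$$
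Integrals without a domain are over $\R^N$, and $C_0^2$ denotes compactly supported $C^2$ functions. We put
$$\Phi(x)=(1+|x|^2)^{-\frac{N+2s}2},\qquad \CL=L^1(\R^N,\Phi\,dx),\qquad \norm v=\int|v|\Phi\,dx .$$
As in \cite{CV}, solutions are classical and $u(t)=u(t,\cdot)\in\CL$ for every $t>0$. Of the classical regularity we use only the following: $u$ is continuous, $f(\cdot,\cdot,u)\in L^1_{loc}(Q_\infty)$, and for each $\zeta\in C^2_0(\R^N)$ the function $t\mapsto\int u\zeta\,dx$ is locally absolutely continuous, with
\begin{equation}\label{weak}
\frac d{dt}\int u\zeta\,dx+\int u\,\Ds\zeta\,dx+\int f(t,x,u)\zeta\,dx=0\quad\text{for a.e. }t>0 .
\end{equation}
The {\it regular set} and the {\it singular set} of $u$ are
\begin{align*}
\CR_u&=\Big\{z:\ \int_0^1\!\!\int_{B_\rho(z)}f(t,x,u)\,dx\,dt<\infty\ \text{ for some }\rho>0\Big\},\\
\CS_u&=\Big\{z:\ \limsup_{t\to0}\int_{B_\rho(z)}u(t,x)\,dx=\infty\ \text{ for all }\rho>0\Big\}.
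\end{align*}

Our purpose is to simplify the proofs of two results of Chen and V\'eron \cite{CV}: the existence of the initial trace (Theorem A) and their main result on power absorption (Theorem G). We keep their lettering. Their Theorems B and F are recovered along the way. The converse problem of constructing a solution with a given trace is not treated here.

\begin{thmA}
For every nonnegative solution $u$ of \eqref{eq}, the open set $\CR_u$ carries a nonnegative Radon measure $\nu_u$ such that
$$\lim_{t\to0}\int u(t,x)\zeta(x)\,dx=\int_{\CR_u}\zeta\,d\nu_u\qquad\forall\,\zeta\in C_0^2(\CR_u).$$
In particular $\CS_u\cap\CR_u=\emptyset$.
\end{thmA}

For $s=1$, the theory of the initial trace is due to Marcus and V\'eron \cite{MV} when $f=u^p$; for $f=t^\beta u^p$ see Al Sayed and V\'eron \cite{AV}. Traces for fractional diffusion without absorption are studied in \cite{BV,BSV}. The only earlier proof of Theorem A that we know is the one in \cite{CV}, and it has two stages. First the equation is tested with a power of a Dirichlet eigenfunction of $\Ds$, which calls for the boundary behaviour of that eigenfunction and a formula for $\Ds$ of its powers. Then general test functions are reached through the regional fractional Laplacian.

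We observe that no special test function is needed. By compactness, {\it every} nonzero $\zeta\ge0$ in $C_0^2(\R^N)$ satisfies
\begin{equation}\label{key}
\Ds\zeta\le\lambda\zeta-c\,\Phi\quad\text{in }\R^N
\end{equation}
for some $\lambda,c>0$ depending on $\zeta$. Theorem A follows by one integration in time. The term $-c\Phi$ yields the first two assertions of the next statement, whose third assertion is Theorem B of \cite{CV}.

\begin{thmB}
Let $u$ be a nonnegative solution of \eqref{eq}.

\noindent(i) There holds $u\in L^1_{loc}(0,\infty;\CL)$.

\noindent(ii) If $\CR_u\ne\emptyset$, then $u\in L^1(0,1;\CL)$.

\noindent(iii) If $u\in L^1(0,1;\CL)$, then $\CS_u=\R^N\setminus\CR_u$, and $\int_{B_\rho(z)}u(t,x)\,dx\to\infty$ as $t\to0$ for all $z\in\CS_u$ and $\rho>0$.
\end{thmB}

Assertions (i) and (ii) are akin to the $L^1$-in-time tail bounds for supersolutions of linear nonlocal equations; see Kassmann and Weidner \cite{KW}.\medskip

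The second part of the paper deals with
\begin{equation}\label{pow}
\partial_tu+\Ds u+t^\beta u^p=0\quad\text{in }Q_\infty,\qquad\beta>-1,\quad p>1 .
\end{equation}
We write
$$\alpha=\frac{1+\beta}{p-1},\qquad\gamma=\alpha-\frac N{2s},\qquad p^*_\beta=1+\frac{2s(1+\beta)}N,\qquad p_\beta^{**}=1+\frac{2s(1+\beta)}{N+2s},$$
so that $p<p^*_\beta$ means $\gamma>0$. Equation \eqref{pow} has the flat solution $U(t)=\alpha^{\frac1{p-1}}t^{-\alpha}$. We denote by $H$ the heat kernel of $\Ds$.

\begin{thmF}
Let $1<p<p^*_\beta$, let $u$ be a nonnegative solution of \eqref{pow}, and let $z\notin\CR_u$ (for instance $z\in\CS_u$). Then
\begin{equation}\label{low}
u(t,z)\ge\gamma^{\frac1{p-1}}t^{-\alpha}\qquad\forall\,t>0 .
\end{equation}
Moreover $u\ge v$ for every nonnegative solution $v$ of \eqref{pow} bounded by a multiple of $H(t,x-z)$.
\end{thmF}

The solutions $u_{k\delta_z}$ with initial data $k\delta_z$ constructed in \cite{CVW} are bounded by $kH(t,x-z)$. Hence $u\ge u_{z,\infty}:=\lim_{k\to\infty}u_{k\delta_z}$, which is the form of Theorem F in \cite{CV}. Only \eqref{low} is used for the next result.

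\begin{thmG}
Let $u$ be a nonnegative solution of \eqref{pow}. Suppose that either

\noindent(i) $1<p\le p^{**}_\beta$ and $\CS_u\neq\emptyset$, or

\noindent(ii) $1<p<p^*_\beta$, $\;p\le1+\frac{2s(1+\beta)}{\kappa+2s}$ for some $\kappa\in\{0,\dots,N\}$, and $\CS_u$ contains an affine plane, or just a nonempty $C^1$ submanifold, of codimension $\kappa$.

\noindent Then $u=U$ in $Q_\infty$, and so $\CS_u=\R^N$.
\end{thmG}

In \cite{CV} this is stated for planes with $\kappa\ge1$, and the case of submanifolds is raised as a question. The conclusion there is $u\ge U$, with equality under the additional hypothesis $u\in L^1_{loc}(0,\infty;\CL)$. That proof goes through $u_{z,\infty}$, so it relies on the existence and stability theory for measure data and on the analysis of $u_{z,\infty}$ in \cite{CVW}. It also uses moving planes for $p=p_\beta^{**}$ and a reduction of dimension for (ii).

Here all cases are treated at once. Estimate \eqref{low} on $\CS_u$ gives $\norm{u(t)}\ge c/t$. Then $\CR_u$ is empty by Theorem B, so \eqref{low} holds everywhere, and comparison with flat solutions concludes. Apart from textbook analysis, the only outside input is the list of properties of $H$ given in Section \ref{sec:harnack}.

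Three ideas are taken from \cite{CV}, and are proved below in the form we need. The first is to derive a Harnack inequality from $t^\beta u^{p-1}\le\alpha/t$. The second is that a local bound $u\le Ct^{-N/2s}$ makes a point regular. The third, applied there to $u_{0,\infty}$ when $p=p_\beta^{**}$, is to play the negativity of $\Ds\zeta$ away from the support of $\zeta$ against the non-integrability of $u$ in time.

\section{The trace for a general absorption term}

\subsection{Test functions}

Part (a) of the following lemma is known; see \cite[Lemma 2.1]{BV}.

\begin{lemma}\label{test}
(a) If $\zeta\in C^2(\R^N)$ and $|\zeta|+|D^2\zeta|\le M\Phi$, then $\Ds\zeta$ is continuous and $|\Ds\zeta|\le C(N,s)M\Phi$.

\noindent(b) If $\zeta\in C_0^2(\R^N)$, $\zeta\ge0$ and $\zeta\not\equiv0$, then \eqref{key} holds for some $\lambda,c>0$.
\end{lemma}

\begin{proof}
(a) We have
$$\Ds\zeta(x)=\frac{a_{N,s}}2\int\frac{2\zeta(x)-\zeta(x+h)-\zeta(x-h)}{|h|^{N+2s}}\,dh,$$
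which is continuous by dominated convergence. By Taylor's formula the region $|h|<1$ contributes at most $CM\Phi(x)$. The rest contributes at most $CM(\Phi+\Phi*\Phi)(x)$. Finally $\Phi*\Phi\le C\Phi$, because $\Phi$ is integrable and one of $|h|$, $|x-h|$ is at least $|x|/2$.

(b) For $y$ in the support of $\zeta$ and any $x$, we have $|x-y|^{N+2s}\le C/\Phi(x)$. So there is $c>0$ such that, at every point $x$ where $\zeta(x)=0$,
$$\Ds\zeta(x)=-a_{N,s}\int\frac{\zeta(y)\,dy}{|x-y|^{N+2s}}<-c\,\Phi(x).$$
The closed set $K=\{\Ds\zeta+c\Phi\ge0\}$ is therefore contained in the bounded set $\{\zeta>0\}$. Thus $K$ is compact, and $(\Ds\zeta+c\Phi)/\zeta$ is bounded on $K$ by some $\lambda>0$. This proves \eqref{key} on $K$. Outside $K$ it is obvious.
\end{proof}

\subsection{Proof of Theorems A and B}

For $\zeta$ as in Lemma \ref{test}(b), set
$$X(t)=\int u(t,x)\zeta(x)\,dx,\qquad F(t)=\int f(t,x,u)\zeta(x)\,dx .$$
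Both functions are nonnegative. By \eqref{weak} and \eqref{key},
\begin{equation}\label{ode}
X'+\lambda X+F\ge c\,\norm{u(t)}\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem A]
Suppose $\zeta$ is supported in $\CR_u$. Covering its support by finitely many of the balls in the definition of $\CR_u$, we get $F\in L^1(0,1)$. By \eqref{ode}, the nonnegative function
$$e^{\lambda t}X(t)+\int_0^te^{\lambda\tau}F(\tau)\,d\tau$$
is nondecreasing. Hence $X(t)$ has a finite limit as $t\to0$. Every element of $C_0^2(\CR_u)$ is a difference of two nonnegative ones, so $\zeta\mapsto\lim_{t\to0}\int u\zeta\,dx$ is a positive linear functional on $C^2_0(\CR_u)$. By the Riesz representation theorem it is given by a nonnegative Radon measure. Taking $\zeta\ge0$ equal to $1$ near a point $z\in\CR_u$ shows that $z\notin\CS_u$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Multiplying \eqref{ode} by $e^{\lambda t}$ and integrating, we obtain
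$$c\int_t^T\norm{u(\tau)}\,d\tau\le e^{\lambda T}\Big(X(T)+\int_t^TF(\tau)\,d\tau\Big),\qquad0<t<T .$$
This gives (i). For (ii), take $\zeta$ supported in $\CR_u$ and $T=1$, and let $t\to0$.

For (iii), let $z\notin\CR_u$ and choose $\zeta\in C^2_0(B_\rho(z))$ with $0\le\zeta\le1$ and $\zeta=1$ near $z$. Then $\int_0^1F\,d\tau=\infty$. By \eqref{weak} and Lemma \ref{test}(a),
$$\int_{B_\rho(z)}u(t,x)\,dx\ge X(t)\ge\int_t^1F\,d\tau-C\int_0^1\norm{u(\tau)}\,d\tau\longrightarrow\infty\quad\text{as }t\to0 .$$
Together with $\CS_u\cap\CR_u=\emptyset$, this proves (iii).
\end{proof}

\begin{remark}
For general $f$, the set $\CR_u$ in Theorem A cannot be replaced by $\R^N\setminus\CS_u$. With $\zeta,\lambda,c$ as in \eqref{key}, let
$$u=1+e^{-\lambda t}\big[(1+t^{-1})\zeta+\varepsilon\sin(\ln t)\,\Phi\big].$$
For small $\varepsilon>0$ we have $u>0$, and Lemma \ref{test} gives $g:=-\partial_tu-\Ds u\ge\frac c2e^{-\lambda t}(1+t^{-1})\Phi$. So $u$ solves \eqref{eq} with $f(t,x,r)=r\,g(t,x)/u(t,x)$. Here $\CR_u=\emptyset$ and $\CS_u=\operatorname{supp}\zeta$, and $u(t)$ has no weak limit outside $\CS_u$.
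\end{remark}

\section{The absorption term $t^\beta u^p$}

\subsection{Comparison and Harnack inequality}\label{sec:harnack}

We start with a weighted $L^1$ estimate of a standard kind (compare \cite{BV,BSV}). Its proof uses the convexity inequality of \cite{CC}.

\begin{lemma}\label{comp}
Let $w$ and $g$ be continuous on $[t_0,T]\times\R^N$, with $w\in L^1(t_0,T;\CL)$ and $w(t_0)\in\CL$. Assume that $\partial_tw+\Ds w=g$ in the sense of \eqref{weak}, and that $g\le0$ on $\{w>0\}$. Then, with $C=C(N,s)$,
$$\norm{w_+(t)}\le e^{C(t-t_0)}\norm{w_+(t_0)}\qquad\forall\,t\in[t_0,T].$$
\end{lemma}

\begin{proof}
Let $w_\varepsilon,g_\varepsilon$ be the mollifications of $w,g$ in $x$. Testing with translates of the mollifier gives $\partial_tw_\varepsilon+\Ds w_\varepsilon=g_\varepsilon$. Let $j\in C^2(\R)$ be convex, with $j=0$ on $(-\infty,0]$ and $0\le j'\le1$. Since $j(a)-j(b)\le j'(a)(a-b)$, we have $\Ds j(w_\varepsilon)\le j'(w_\varepsilon)\Ds w_\varepsilon$. Hence
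$$\partial_tj(w_\varepsilon)+\Ds j(w_\varepsilon)\le j'(w_\varepsilon)g_\varepsilon .$$
We integrate this against $\zeta_R=\Phi\,\chi(\cdot/R)$, where $R\ge1$, $\chi\in C_0^2(\R^N)$, $0\le\chi\le1$ and $\chi=1$ on $B_1(0)$. By Lemma \ref{test}(a), $|\Ds\zeta_R|\le C\Phi$ with $C$ independent of $R$. As $\varepsilon\to0$, $w_\varepsilon\to w$ and $g_\varepsilon\to g$ locally uniformly, and $w_\varepsilon\to w$ in $L^1(t_0,T;\CL)$. Since $j'(w)g\le0$, we find
$$\int j(w(t))\zeta_R\,dx\le\norm{w_+(t_0)}+C\int_{t_0}^t\norm{j(w(\tau))}\,d\tau .$$
Let $R\to\infty$, apply Gronwall's lemma, and then let $j(r)\uparrow r_+$.
\end{proof}

Applied to a difference, the lemma gives the {\it comparison principle}: a nonnegative subsolution and a nonnegative supersolution of \eqref{pow}, or of the linear equation $\partial_tv+\Ds v=0$, stay ordered after any time $t_0>0$ at which they are ordered. The integrability required in the lemma holds for all solutions by Theorem B(i). The other functions we compare are bounded on $[t_0,T]\times\R^N$.

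We use the following classical facts about $H$, for which see \cite{BG,BSV}. It is a smooth solution of the linear equation in $Q_\infty$. For bounded continuous $\varphi$, the function $H(t)*\varphi$ is a bounded solution, continuous up to $t=0$, with initial value $\varphi$. There is $C=C(N,s)$ such that
\begin{equation}\label{kernel}
C^{-1}t^{-\frac N{2s}}\Phi(t^{-\frac1{2s}}x)\le H(t,x)\le Ct^{-\frac N{2s}}\Phi(t^{-\frac1{2s}}x).
\end{equation}
Finally, by scaling and positivity of its Fourier transform, $G=H/H(1,0)$ satisfies
\begin{equation}\label{max}
G(t,x)\le G(t,0)=t^{-\frac N{2s}} .
\end{equation}

We also use the flat solutions of \eqref{pow},
$$U_A(t)=\Big(A+\frac{t^{1+\beta}}\alpha\Big)^{-\frac1{p-1}},\qquad A\in\R,$$
defined where the bracket is positive. Note that $U_0=U$. Inequality \eqref{harnack} below compares values at equal times; for such inequalities in the linear case see \cite{BSV,LW}.

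\begin{lemma}\label{har}
Every nonnegative solution $u$ of \eqref{pow} satisfies $u\le U$ and
\begin{equation}\label{harnack}
u(t,y)\ge c_0\,t^{\frac N{2s}}u(t,x)\,G(t,y-x)\qquad\forall\,t>0,\ x,y\in\R^N,
\end{equation}
where $c_0=c_0(N,s,\alpha)>0$.
\end{lemma}

\begin{proof}
Fix $t_0>0$ and put $A_0=-t_0^{1+\beta}/\alpha$. Apply Lemma \ref{comp} to $u-U_A$ with $A>A_0$. As $A\downarrow A_0$ we have $U_A(t_0)\to\infty$, so $\norm{(u-U_A)_+(t_0)}\to0$ by dominated convergence. Hence $u\le U_{A_0}$ for $t>t_0$. Letting $t_0\to0$ gives $u\le U$.

It follows that $0\le t^\beta u^{p-1}\le\alpha/t$. Thus $u$ is a subsolution, and $t^\alpha u$ is a supersolution, of the linear equation. Comparison on $[t/2,t]$ yields
$$2^{-\alpha}v\le u(t)\le v,\qquad\text{where }v=H(t/2)*u(t/2).$$
Since $1+|\xi+\eta|^2\le2(1+|\xi|^2)(1+|\eta|^2)$, we have $\Phi(\xi+\eta)\ge c\,\Phi(\xi)\Phi(\eta)$. By \eqref{kernel} this gives
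$$H(t/2,y-\xi)\ge c\,t^{\frac N{2s}}G(t,y-x)\,H(t/2,x-\xi)\qquad\forall\,\xi\in\R^N .$$
Integrating against $u(t/2,\xi)\,d\xi$, we get $v(y)\ge c\,t^{\frac N{2s}}G(t,y-x)v(x)$, and \eqref{harnack} follows.
\end{proof}

\subsection{Proof of Theorem F}

We compare $u$ with the heat kernel multiplied by a function of time. This is a classical device, used for instance by Weissler \cite{W} for the heat equation with a source. Put $\sigma=(p-1)\gamma>0$ and, for $k>0$,
$$m_k(t)=\Big(k^{1-p}+\frac{t^\sigma}\gamma\Big)^{-\frac1{p-1}},\qquad W_k(t,x)=m_k(t)\,G(t,x).$$
Then $m_k\le k$ and $m_k'=-t^{\sigma-1}m_k^p$. Since $\sigma-1=\beta-\frac N{2s}(p-1)$, inequality \eqref{max} shows that $W_k$ is a subsolution:
$$\partial_tW_k+\Ds W_k+t^\beta W_k^p=m_k^p\,G\,\big(t^\beta G^{p-1}-t^{\sigma-1}\big)\le0 .$$
Moreover $W_k(t,0)\to\gamma^{\frac1{p-1}}t^{-\alpha}$ as $k\to\infty$.

Suppose that \eqref{low} fails at some time $T$. By continuity there are $k>0$ and a ball $B$ centred at $z$ such that
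\begin{equation}\label{small}
u(T,x)<W_k(T,0)\qquad\forall\,x\in B .
\end{equation}
We claim that
\begin{equation}\label{bound}
c_0\,t^{\frac N{2s}}u(t,x)<k\qquad\forall\,(t,x)\in(0,T)\times B .
\end{equation}
If this failed at $(t,x)$, then \eqref{harnack} would give $u(t,\cdot)\ge kG(t,\cdot-x)\ge W_k(t,\cdot-x)$. By comparison $u(T,x)\ge W_k(T,0)$, contrary to \eqref{small}.

By \eqref{bound}, $t^\beta u^{p-1}\le Mt^{\sigma-1}$ in $(0,T)\times B$ for some constant $M$. Take $\zeta\ge0$ in $C_0^2(B)$, equal to $1$ near $z$. Then $F\le Mt^{\sigma-1}X$, and \eqref{ode} gives
$$X'+(\lambda+Mt^{\sigma-1})X\ge0\quad\text{on }(0,T).$$
Thus $e^{\lambda t+Mt^\sigma/\sigma}X(t)$ is nondecreasing, so $X$ is bounded on $(0,T)$ and $F\in L^1(0,T)$. This means that $z\in\CR_u$, a contradiction. Hence \eqref{low} holds.

Finally, \eqref{low} and \eqref{harnack} give $u(t,x)\ge c\,t^{-\gamma}H(t,x-z)$. If $v$ is as in the statement, then $u(t)\ge v(t)$ for all small $t$, and so for all $t$ by comparison.\qed

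\subsection{Proof of Theorem G}

Case (i) is case (ii) with $\kappa=N$, because $p_\beta^{**}<p_\beta^*$. The hypotheses on $p$ in (ii) read
$$\gamma>0\qquad\text{and}\qquad\alpha\ge1+\frac\kappa{2s}.$$

After a rotation, $\CS_u$ contains the graph of a bounded continuous map $\psi:D\to\R^\kappa$, where $D$ is a ball of $\R^{N-\kappa}$. For $0<t<1$ the sets
$$E_t=\big\{(x',x'')\in D\times\R^\kappa:\ |x''-\psi(x')|<t^{\frac1{2s}}\big\}$$
lie in a fixed ball and have measure $c\,t^{\frac\kappa{2s}}$. (If $\kappa=N$, $E_t$ is a ball around a singular point; if $\kappa=0$, $E_t=D$.) Every point of $E_t$ is within distance $t^{\frac1{2s}}$ of a point of $\CS_u$. By \eqref{low}, \eqref{harnack} and \eqref{kernel}, it follows that $u(t,\cdot)\ge c\,t^{-\alpha}$ on $E_t$. Therefore
$$\norm{u(t)}\ge c\,t^{\frac\kappa{2s}-\alpha}\ge\frac ct\qquad\forall\,t\in(0,1).$$

By Theorem B(ii), $\CR_u=\emptyset$. So \eqref{low} holds at every $z\in\R^N$, and $\inf_xu(t,x)\to\infty$ as $t\to0$. For $A>0$ the flat solution $U_A$ is bounded. Hence $u(t)\ge U_A(t)$ for all small $t$, and for all $t$ by comparison. Letting $A\to0$ gives $u\ge U$. The reverse inequality is in Lemma \ref{har}.\qed

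\begin{remark}
The case $\kappa=0$ restricts the sets that can be singular: if $p<p^*_\beta$ and $p\le2+\beta$, then $\CS_u$ is either $\R^N$ or has empty interior. For example, when $N=1$, $s=\frac12$, $\beta=0$ and $p=\frac74$, no solution has $\CS_u=[0,1]$. These data satisfy the hypotheses of the existence Theorems I and J in the arXiv text of \cite{CV}, so those two statements need a further restriction. The discrepancy comes from the barrier in \cite[Section 4.2]{CV}. Its profile equals $1$ on the negative half-line, so its fractional Laplacian is of order $-x^{-2s}$ as $x\to+\infty$, whereas a lower bound of order $-x^{-1-2s}$ is used there.
\end{remark}

\end{document}
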